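# Satisfiability of ATL with strategy contexts: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satisfiability is undecidable for ATL with strategy contexts ($\mathrm{ATL}_{sc}$) and for Strategy Logic. Laroussinie and Markey showed, by reductions to quantified CTL, that it becomes decidable on turn-based games and on games with a given finite set of moves.

We give a shorter proof. A single translation, which copies the semantic clauses into monadic second-order logic, serves both logics and both classes of games. Decidability then requires only Rabin's theorem. We also recover the complexity bounds and the finite-model property of $\mathrm{ATL}_{sc}$.

## 1 Introduction

Alternating-time temporal logic [AHK02] expresses what coalitions can enforce in a game. Its extension $\mathrm{ATL}_{sc}$ [BDLM09] keeps a chosen strategy in force while subformulas are evaluated, and Strategy Logic (SL) [CHP07, MMV10] stores strategies in variables. Satisfiability is undecidable for both [MMV10, TW12]. For SL it is even equivalent to second-order arithmetic [Psh26].

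Laroussinie and Markey [LM13, LM15] proved that satisfiability is decidable, with non-elementary complexity, on turn-based games. They proved the same for a bounded action alphabet. Their argument bounds the number of agents, and then translates formulas into quantified CTL\*, with one translation for each logic and each class of games. The resulting formula is decided by passing to finitely branching trees, then to trees of degree at most two, and then to automata [LM14]. A regular model is finally read back as a game. Automata of arbitrary arity now offer another treatment of quantified CTL [LM24], but this leaves the reductions from games in place.

In this paper we obtain decidability directly from the monadic second-order (MSO) theory of the tree $\mathbb N^*$. Three observations shorten the argument.

- Every countable game unfolds into $\mathbb N^*$, and every subtree without leaves carries a game. Hence we need no result on finite branching, on regular models, or on the number of agents.
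- An agent without a strategy can be represented by the set of all nodes. A context is then a valuation of one fixed tuple of set variables, and updating it is ordinary variable scoping.
- The translation depends on the class of games only through two short formulas, so one induction suffices.

The turn-based decidability proof consists of Sections 3 and 4.1. Its only external ingredient is Rabin's theorem. The earlier proof rests on the same theory of tree automata, and this is unavoidable: Theorem 5 shows that decidability on turn-based games implies Rabin's theorem. The other results that we quote serve only for complexity and finite models. We do not revisit the undecidability result of [LM13] for memoryless strategies.

Representing strategies by labellings of a tree is an established idea [Pin07, DLM10, DLM12], and marking one successor of each node is the encoding of [LM13]. MSO was already known to subsume two-player Strategy Logic [CHP07]; see also [BBMP23]. Our contribution is the shorter route to the satisfiability theorems.

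## 2 Definitions

### 2.1 ATL with strategy contexts

A *concurrent game structure* (CGS) $\mathcal C$ consists of:

- a countable set of states, labelled with atomic propositions;
- a finite set $\mathrm{Agt}$ of agents and a set $M$ of moves;
- a non-empty set $\mathrm{Mov}(q,a)\subseteq M$ for each state $q$ and agent $a$;
- a successor state $\mathrm{Edg}(q,m)$ for each state $q$ and *move vector* $m\in\prod_a\mathrm{Mov}(q,a)$.

It is *turn-based* if every state has an *owner*, an agent whose move alone determines the successor.

Fix an initial state $q_0$. A *history* is a finite sequence of successive states starting at $q_0$. It inherits the label, moves and owner of its last state. Histories form a tree, and a *path* is an infinite branch of this tree, viewed as a set of histories.

A *strategy* of $a$ maps each history $u$ to a move in $\mathrm{Mov}(u,a)$. A *context* $F$ assigns strategies to some of the agents. The context $G\circ F$ agrees with $G$ on $\mathrm{dom}\,G$ and with $F$ elsewhere. A child of $u$ is *$F$-compatible* if it is reached by a move vector $m$ with $m_a=F(a)(u)$ for all $a\in\mathrm{dom}\,F$. An *outcome* of $F$ from $u$ is a path through $u$ whose histories strictly after $u$ are all $F$-compatible.

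The state and path formulas of $\mathrm{ATL}^*_{sc}$ are given by

$$\varphi_s::=p\mid\neg\varphi_s\mid\varphi_s\vee\varphi_s\mid\ \rangle A\langle\,\varphi_s\mid\langle A\rangle\varphi_p,\qquad \varphi_p::=\varphi_s\mid\neg\varphi_p\mid\varphi_p\vee\varphi_p\mid\mathbf X\varphi_p\mid\varphi_p\mathbf U\varphi_p,$$

where $A$ is a set of agents. They are evaluated at a history $u$ of a path $P$, in a context $F$. Propositions and Boolean connectives have their usual meaning. The modalities $\mathbf X$ and $\mathbf U$ move along $P$ and keep $F$. Finally:

- $P,u\models_F\ \rangle A\langle\,\varphi$ if $P,u\models_{F'}\varphi$, where $F'$ is $F$ with the agents of $A$ removed;
- $P,u\models_F\langle A\rangle\varphi$ if there is a context $G$ with domain $A$ such that $P',u\models_{G\circ F}\varphi$ for every outcome $P'$ of $G\circ F$ from $u$.

In the fragment $\mathrm{ATL}_{sc}$, path formulas are $\mathbf X\varphi_s$, $\varphi_s\mathbf U\psi_s$ and their negations. We define $\mathbf G$ as usual, and $\langle A\rangle\varphi_s$ abbreviates $\langle A\rangle(\bot\,\mathbf U\,\varphi_s)$.

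A state formula $\Phi$ is *satisfiable* in $\mathcal C$ if it holds at some initial state in the empty context. The game may have agents that $\Phi$ does not mention.

### 2.2 Monadic second-order logic

We equip $\mathbb N^*$ with the prefix order $\le$ and the maps $u\mapsto ui$ for $i\in\mathbb N$. Its root is $\varepsilon$. MSO quantifies over nodes and sets of nodes. It defines the relation $u\lessdot v$ ("$v$ is a child of $u$") and the predicate $\mathsf{Branch}(P)$ ("$P$ is a maximal chain").

**Theorem 1** (Rabin [Rab69]). *The MSO theory of $\mathbb N^*$ is decidable.*

This is equivalent to the statement for the binary tree, through the definable embedding $\beta(\varepsilon)=\varepsilon$, $\beta(ui)=\beta(u)01^i$.

## 3 From $\mathrm{ATL}_{sc}$ to MSO

Let $\Phi$ be a state formula of $\mathrm{ATL}^*_{sc}$, and let $\mathrm{Ag}$ be a finite set of agents containing those of $\Phi$. Consider a game with $\mathrm{Ag}\subseteq\mathrm{Agt}$ and an initial state. By numbering the children of each history, we identify the histories with a prefix-closed set $T\subseteq\mathbb N^*$. For each proposition $p$ of $\Phi$, let $L_p$ be the set of histories labelled $p$.

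For each class of games, we shall specify when a set $S\subseteq\mathbb N^*$ *codes* a strategy. A tuple $\bar S=(S_a)_{a\in\mathrm{Ag}}$ then *codes the context* $F$, with $\mathrm{dom}\,F\subseteq\mathrm{Ag}$, if

$$S_a\text{ codes }F(a)\text{ for }a\in\mathrm{dom}\,F,\qquad S_a=\mathbb N^*\text{ otherwise}.$$

We shall also give two MSO formulas, $\mathsf{Strat}(S)$ and $\mathsf{Step}(u,v)$. Both may mention sets that describe the game, and the second also mentions $\bar S$. They must satisfy two conditions.

- **(C1)** For each $a\in\mathrm{Ag}$, every strategy of $a$ has a code, and $\mathsf{Strat}(S)$ holds exactly when $S$ codes some strategy of $a$.
- **(C2)** If $\bar S$ codes $F$ and $u\in T$, then $\mathsf{Step}(u,v)$ holds exactly when $v$ is an $F$-compatible child of $u$ in $T$.

By (C2), the outcomes of $F$ from $u$ are the sets $P$ satisfying

$$\mathsf{Out}(P,u):=\mathsf{Branch}(P)\wedge u\in P\wedge\forall v,w\in P.\ \big(u\le v\lessdot w\to\mathsf{Step}(v,w)\big).$$

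The translation commutes with Boolean connectives, and its other clauses are:

$$
\begin{aligned}
[\![p]\!](u)&:=u\in L_p\\
[\![\mathbf X\varphi]\!](u)&:=\exists v\in P.\ u\lessdot v\wedge[\![\varphi]\!](v)\\
[\![\varphi\mathbf U\psi]\!](u)&:=\exists v\in P.\ u\le v\wedge[\![\psi]\!](v)\wedge\forall w.\ \big(u\le w<v\to[\![\varphi]\!](w)\big)\\
[\![\,\rangle A\langle\,\varphi]\!](u)&:=\exists(S_a)_{a\in A}.\ \textstyle\bigwedge_{a\in A}(S_a=\mathbb N^*)\wedge[\![\varphi]\!](u)\\
[\![\langle A\rangle\varphi]\!](u)&:=\exists(S_a)_{a\in A}.\ \textstyle\bigwedge_{a\in A}\mathsf{Strat}(S_a)\wedge\forall P.\ \big(\mathsf{Out}(P,u)\to[\![\varphi]\!](u)\big).
\end{aligned}
$$

The names $S_a$ and $P$ are reused on purpose: an inner quantifier overrides an outer one.

**Proposition 2.** *Assume (C1) and (C2). If $\bar S$ codes $F$, $P$ is a path and $u\in P$, then $P,u\models_F\varphi$ if, and only if, $[\![\varphi]\!](u)$ holds.*

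*Proof.* We use induction on $\varphi$. The clauses for propositions, Boolean connectives, $\mathbf X$ and $\mathbf U$ restate the semantics. In the clause for $\rangle A\langle$, the new tuple codes $F$ with $A$ removed.

For $\langle A\rangle$, condition (C1) says that the tuples $(S_a)_{a\in A}$ satisfying $\mathsf{Strat}$ are exactly the codes of strategies $G$ for $A$, and that every $G$ has a code. Together with the unchanged variables, a code of $G$ gives a code of $G\circ F$. Hence $\mathsf{Out}(P,u)$ ranges over the outcomes of $G\circ F$ from $u$, and the induction hypothesis applies to each of them. ∎

In particular, $\Phi$ holds at the initial state in the empty context if, and only if,

$$\widehat\Phi:=[\![\,\rangle\mathrm{Ag}\langle\,\Phi]\!](\varepsilon)$$

holds. The only free variables of $\widehat\Phi$ are the sets describing the game.

## 4 Turn-based case

### 4.1 Decidability

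For $a\in\mathrm{Ag}$, let $O_a$ be the set of histories owned by $a$. Define

$$
\begin{aligned}
\mathsf{Strat}(S)&:=\forall u\in T.\ \exists!v.\ (u\lessdot v\wedge v\in T\cap S),\\
\mathsf{Step}(u,v)&:=u\lessdot v\wedge v\in T\wedge\textstyle\bigwedge_{a\in\mathrm{Ag}}(u\in O_a\to v\in S_a).
\end{aligned}
$$

Thus $\mathsf{Strat}(S)$ says that $S$ marks one child of each history. Such a set *codes* a strategy $f$ of $a$ if, at each $u\in O_a$, the move $f(u)$ leads to the marked child.

Condition (C1) holds because every move of the owner determines a child, and every child is reached by some move of the owner. Outside $O_a$, marks and moves can be chosen arbitrarily.

For (C2), suppose first that the owner of $u$ is in $\mathrm{dom}\,F$. Then the child marked by its code is the only compatible child, and the only one satisfying $\mathsf{Step}$. Otherwise, all children of $u$ in $T$ are compatible and all satisfy $\mathsf{Step}$.

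Let $\mathsf{Game}$ say that $T$ is non-empty and prefix-closed, that every node of $T$ has a child in $T$, that the $L_p$ and $O_a$ are subsets of $T$, and that the $O_a$ are pairwise disjoint.

**Theorem 3.** *A state formula $\Phi$ of $\mathrm{ATL}^*_{sc}$ is satisfiable in a turn-based CGS if, and only if,*

$$\mathbb N^*\models\exists T,\bar L,\bar O.\ \mathsf{Game}\wedge\widehat\Phi.$$

*Hence turn-based satisfiability is decidable.*

*Proof.* The sets obtained from a turn-based game satisfy $\mathsf{Game}$. Conversely, any sets satisfying $\mathsf{Game}$ come from such a game. Take $T$ as the set of states, with initial state $\varepsilon$ and labels given by $\bar L$. Give the nodes of $O_a$ to $a$, and the remaining nodes to one new agent. All agents have the set of moves $\mathbb N$. When the owner of $u$ plays $i$, the game goes to $ui$ if $ui\in T$, and to the first child of $u$ in $T$ otherwise. Each state ends exactly one history, so the tree of histories is $T$.

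Proposition 2 now gives the equivalence, and Theorem 1 gives decidability. ∎

If the set of agents is prescribed, take it as $\mathrm{Ag}$ and require the $O_a$ to cover $T$.

### 4.2 Complexity

The upper bound given in [LM13] is $(k+3)$-EXPTIME for $k$ strategy quantifiers. We recover it, with room to spare, by compiling our formulas into automata, as is done for model checking in [DLM10].

We use standard facts on alternating parity automata over binary trees [MS95, GTW02]. Boolean operations have linear cost. For an automaton with $s$ states, projection yields $2^{\mathrm{poly}(s)}$ states. Projection and the emptiness test take time $2^{\mathrm{poly}(s)}$ times a polynomial in the size of the automaton and its alphabet.

**Proposition 4.** *For $\mathrm{ATL}_{sc}$ formulas with at most $k$ nested strategy quantifiers, turn-based satisfiability is in $(k+1)$-EXPTIME.*

*Proof.* Label the binary node $\beta(u)$ with the names of the sets containing $u$. From $\beta(u)$, an automaton scans the children of $u$ by going left once and then right forever. With $O(|\mathrm{Ag}|)$ states, it can therefore check $\mathsf{Game}$, or check $\mathsf{Strat}(S_a)$ on the subtree of $u$. It can also send a copy to every $v$ with $\mathsf{Step}(u,v)$. We write $\square$ for this last operation, in which the copy that scans forever is accepting.

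For each state subformula $\varphi$ of nesting depth $j$, we build an automaton with $j$-fold exponentially many states. It accepts from $\beta(u)$ exactly when $[\![\varphi]\!](u)$ holds, provided that $\mathsf{Game}$ holds, $u\in T$ and $\bar S$ codes a context.

Propositions and Boolean connectives are immediate. For $\rangle A\langle\,\varphi$, the automaton treats $S_a$ as full for $a\in A$. For $\langle A\rangle\psi$, the statement "all outcomes satisfy $\psi$" has one of the forms

$$\square\varphi_1,\qquad\square\neg\varphi_1,\qquad\mu Z.\ \varphi_2\vee(\varphi_1\wedge\square Z),\qquad\nu Z.\ \neg\varphi_2\wedge(\neg\varphi_1\vee\square Z).$$

As for CTL [KVW00], each form adds only $O(|\mathrm{Ag}|)$ states to the automata for $\varphi_1,\varphi_2$ or their complements. Conjoin the checks of $\mathsf{Strat}(S_a)$ for $a\in A$, and project these sets away, at the cost of one exponential. Checking $\mathsf{Strat}$ on the subtree of $u$ suffices, since marks elsewhere are irrelevant and can be completed freely.

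Testing emptiness of the automaton for $\mathsf{Game}\wedge\widehat\Phi$ costs the last exponential. ∎

For the lower bound we reverse our reduction. The MSO theory of the binary tree is $k$-EXPTIME-hard for every $k$ [Sto74, Mey75]. We simulate its set variables by strategies, adapting an idea of [DLM12].

**Theorem 5.** *The MSO theory of the binary tree reduces in polynomial time to turn-based satisfiability of $\mathrm{ATL}_{sc}$. The latter is thus $k$-EXPTIME-hard for every $k$.*

*Proof.* View the binary tree as an unordered tree with a predicate $R$ for right children. Conjoin to the given sentence the statement that the root is not in $R$ and that every node has exactly two children, exactly one of them in $R$. The resulting sentence $\theta$ holds in some tree exactly when the given sentence is true.

By the usual elimination of first-order variables, we may assume that $\theta$ uses only set variables $X_1,\dots,X_n$, with $n\ge2$. Its atoms are $X_i\subseteq X_j$, $X_i\subseteq R$ and $\mathrm{child}(X_i,X_j)$, the last meaning that some node of $X_i$ has a child in $X_j$.

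Take agents $b,a_1,\dots,a_n$ and propositions $t,r,y,c_1,\dots,c_n$. Define

$$
\begin{aligned}
\Gamma&:=t\wedge\langle\emptyset\rangle\mathbf G\Big[\big(t\to\langle b\rangle\mathbf Xt\wedge\textstyle\bigwedge_i\langle b\rangle\mathbf Xc_i\big)\wedge\bigwedge_i\big(c_i\to\neg t\wedge\langle a_i\rangle\mathbf Xy\wedge\langle a_i\rangle\mathbf X\neg y\big)\Big],\\
x_i&:=\ \rangle\{a_j:j\ne i\}\langle\ \langle b\rangle\mathbf X\big(c_i\wedge\langle\emptyset\rangle\mathbf Xy\big).
\end{aligned}
$$

In a turn-based model of $\Gamma$, let $D$ be the tree of histories along which $t$ always holds. It has two properties.

**(a)** *At each node of $D$, agent $b$ can force any given child in $D$.* Indeed, $b$ can force both $t$ and $\neg t$, so it is the owner.

**(b)** *The set of nodes of $D$ satisfying $x_i$ depends only on the strategy of $a_i$, and it can be any $Y\subseteq D$.* The first claim holds because $x_i$ releases the other $a_j$ and requantifies $b$. For the second, let $a_i$ force $y$ at the $c_i$-children of nodes in $Y$, and $\neg y$ at the $c_i$-children of nodes in $D\setminus Y$.

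Put $\Diamond\varphi:=\langle b\rangle\mathbf X(t\wedge\varphi)$ and $\Diamond^*\varphi:=\langle b\rangle(t\,\mathbf U\,(t\wedge\varphi))$. Suppose that $\varphi$ does not depend on the strategy of $b$. By (a), in any context, these formulas say that $\varphi$ holds at some child in $D$, and at some node of the current subtree of $D$, respectively. Obtain $\theta'$ from $\theta$ by the replacements

$$
\begin{aligned}
X_i\subseteq X_j&\ \mapsto\ \neg\Diamond^*(x_i\wedge\neg x_j),&\qquad \mathrm{child}(X_i,X_j)&\ \mapsto\ \Diamond^*(x_i\wedge\Diamond x_j),\\
X_i\subseteq R&\ \mapsto\ \neg\Diamond^*(x_i\wedge\neg r),&\exists X_i&\ \mapsto\ \langle a_i\rangle.
\end{aligned}
$$

By (b) and induction, $\theta'$ holds at the root exactly when $D\models\theta$, with $R$ interpreted by $r$. So if $\Gamma\wedge\theta'$ is satisfiable, then $\theta$ has a model.

For the converse, take the following game. Agent $b$ owns two $t$-states, of which only the non-initial one satisfies $r$. Each leads to both $t$-states and to one $c_i$-state for every $i$. The $c_i$-state belongs to $a_i$ and leads to two sinks, exactly one of which satisfies $y$. This game satisfies $\Gamma$, and its tree $D$ is the binary tree. It therefore satisfies $\theta'$ whenever $\theta$ has a model. ∎

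## 5 Bounded action alphabet

In the *$(\mathrm{Agt},M)$-satisfiability problem*, the input also specifies the agents and the set of moves $M=\{0,\dots,\alpha-1\}$. The game may be concurrent. We take $\mathrm{Ag}=\mathrm{Agt}$.

For each history $u$ and agent $a$, fix a surjection $\sigma_{u,a}:M\to\mathrm{Mov}(u,a)$. For $m\in M^{\mathrm{Ag}}$, let $E_m$ be the set of histories reached from their parent $u$ by the vector $(\sigma_{u,a}(m_a))_a$. We index these sets by whole vectors, because the vectors leading to one child need not form a product. Define

$$
\begin{aligned}
\mathsf{Strat}(S)&:=\forall u\in T.\ \text{exactly one of }u0,\dots,u(\alpha-1)\text{ is in }S,\\
\mathsf{Step}(u,v)&:=u\lessdot v\wedge\textstyle\bigvee_{m}\big(v\in E_m\wedge\bigwedge_a um_a\in S_a\big).
\end{aligned}
$$

A set satisfying $\mathsf{Strat}$ codes the strategy $u\mapsto\sigma_{u,a}(i)$ of $a$, where $i$ is the move with $ui\in S$. Conditions (C1) and (C2) follow at once from the surjectivity of the maps $\sigma_{u,a}$.

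Now let $\mathsf{Game}$ say that $T$ is non-empty and prefix-closed, that the $L_p$ are subsets of $T$, that every node of $T$ has exactly one child in each $E_m$, and that $T\setminus\{\varepsilon\}=\bigcup_mE_m$.

**Theorem 6.** *A state formula $\Phi$ of $\mathrm{ATL}^*_{sc}$ is $(\mathrm{Agt},M)$-satisfiable if, and only if, $\mathbb N^*\models\exists T,\bar L,\bar E.\ \mathsf{Game}\wedge\widehat\Phi$. Hence this problem is decidable.*

*Proof.* The sets obtained from a game satisfy $\mathsf{Game}$. Conversely, sets satisfying $\mathsf{Game}$ come from the game on $T$ in which all moves are available and $m$ leads from $u$ to its child in $E_m$. Apply Proposition 2 and Theorem 1. ∎

Here the automata for $\mathsf{Game}$ and $\square$ have exponentially many states, over a doubly exponential alphabet. The proof of Proposition 4 thus gives the $(k+2)$-EXPTIME bound of [LM13].

**Corollary 7.** *$(\mathrm{Agt},M)$-satisfiability of $\mathrm{ATL}_{sc}$ is $k$-EXPTIME-hard for every $k$.*

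*Proof.* The game built for Theorem 5 has $n+2$ moves, and turn-basedness was used only for (a). We enforce (a) by a marking argument; a similar one appears in [Psh26]. Write $\mathbf{EX}\varphi$ for $\neg\langle\emptyset\rangle\mathbf X\neg\varphi$. Add to $\Gamma$ the requirement that every reachable $t$-state satisfies

$$\neg\langle b\rangle(\mathbf{EX}\,t\wedge\mathbf{EX}\,\neg t)\qquad\text{and}\qquad\neg\langle b,a_i\rangle\big(\mathbf{EX}(t\wedge x_i)\wedge\mathbf{EX}(t\wedge\neg x_i)\big)\quad(i=1,2).$$

The game of Theorem 5 meets this requirement.

In any model, let $m$ lead from $u\in D$ to a child in $D$, and let $m'_b=m_b$. Let $m''$ be $m'$ with the move of $a_1$ replaced by $m_{a_1}$. By the first formula, all three vectors lead into $D$. The vectors $m$ and $m''$ agree on $b$ and $a_1$. If they led to different children, the construction in (b), which leaves the move at $u$ free, would make $x_1$ true at just one of them. This contradicts the second formula. Likewise $m''$ and $m'$, which agree on $b$ and $a_2$, lead to the same child. So $m_b$ forces that child. ∎

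The finite-model property follows from two further classical facts, both also used in [LM13].

1. An MSO sentence over $\le$ and unary predicates that holds in some tree holds in a finitely branching tree [Wal02; BOW14, Remark 9.9].
2. An MSO formula with free set variables that has a solution in the binary tree has a *regular* solution, that is, one with finitely many distinct labelled subtrees [Rab72].

**Corollary 8.** *In Theorems 3 and 6, every satisfiable formula has a finite model.*

*Proof.* In Theorem 6, $T$ is finitely branching. In Theorem 3, the formula uses only $\le$ and can be relativised to $T$, so fact 1 lets us assume the same. Finite branching is expressible through $\beta$, so fact 2 gives a regular, finitely branching solution. Merge the nodes that have the same last letter and the same labelled subtree. No siblings are merged, and we obtain a finite game with the same tree of histories. ∎

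**Remark.** One may also fix $M$, with $\alpha\ge2$, and allow any number of agents outside $\mathrm{Ag}$. Let $E_m$ then contain the children reached by some completion of $m$. Conditions (C1) and (C2) still hold. In $\mathsf{Game}$, replace "exactly one" by "at least one" and require finite branching. A regular solution has bounded degree, so finitely many extra agents suffice to choose among the children in $E_m$. This variant is therefore decidable too.

## 6 Results for Strategy Logic

The formulas of SL [MMV10], over a given set $\mathrm{Agt}$, are

$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\mathbf X\varphi\mid\varphi\mathbf U\varphi\mid\langle\!\langle x\rangle\!\rangle\varphi\mid(a,x)\varphi.$$

All moves are available to all agents, so any agent can use any strategy. A formula is evaluated at a history, under an assignment $\chi$ of strategies to variables and agents. The quantifier $\langle\!\langle x\rangle\!\rangle$ chooses $\chi(x)$, and the binding $(a,x)$ sets $\chi(a)$ to $\chi(x)$. In a sentence, every agent is bound when a temporal modality is reached, and the modality is evaluated along the unique outcome. Keeping the history, as we do, is equivalent to shifting the strategies at each step, as in [MMV10].

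**Theorem 9.** *Turn-based satisfiability and $(\mathrm{Agt},M)$-satisfiability are decidable for SL.*

*Proof.* Take $\mathrm{Ag}=\mathrm{Agt}$, and say that $S$ codes $f$ if it does so for all agents at once. In the turn-based case, this means that at every history the marked child is reached when the owner plays according to $f$. In the bounded case, take the identity for each $\sigma_{u,a}$. Conditions (C1) and (C2) hold for the same reasons as before.

Add a set variable $S_x$ for each strategy variable, and let

$$[\![\langle\!\langle x\rangle\!\rangle\varphi]\!](u):=\exists S_x.\ \mathsf{Strat}(S_x)\wedge[\![\varphi]\!](u),\qquad[\![(a,x)\varphi]\!](u):=\exists S_a.\ S_a=S_x\wedge[\![\varphi]\!](u).$$

Place the clauses for $\mathbf X$ and $\mathbf U$ under $\forall P.\ (\mathsf{Out}(P,u)\to\cdots)$.

The induction of Proposition 2 applies, with the invariant that $S_z$ codes $\chi(z)$ for every $z\in\mathrm{dom}\,\chi$. A quantifier preserves the invariant by (C1), and a binding copies a code. At a temporal modality, (C2) shows that $\mathsf{Out}$ defines the unique outcome.

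The games built in Theorems 3 and 6 make all moves available, so both proofs go through, with the $O_a$ required to cover $T$ in the first. ∎

## 7 Conclusion

On turn-based games, and on games with a bounded action alphabet, the game, its strategies and their outcomes are all described by finitely many subsets of one tree. The semantics of $\mathrm{ATL}_{sc}$ and SL is then already an MSO definition, and satisfiability is one more block of existential quantifiers. The same proof applies to any other class of games that is definable in this way and admits formulas satisfying (C1) and (C2).
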